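\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\begin{center}
{\Large \bf The Erd\H{o}s--Ulam and Schoenberg Problems}\\
\medskip
{\Large \bf in Every Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{abstract}
\noindent Call a subset of $\R^d$ rational if the distance between any two of
its points is a rational number. Rational sets of $n$ points give rational points
on a projective variety $Y_n$. For every $d\ge2$ we prove that $Y_n$ is
rationally connected if $n<2d$, has Kodaira dimension zero if $n=2d$, and is of
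general type if $n>2d$. Under the Bombieri--Lang conjecture it follows that
rational $n$-tuples are nowhere dense as soon as $n>2d$, which answers
Schoenberg's approximation problem negatively in every dimension. Under the same
conjecture we determine the structure of all rational sets in $\R^d$. Apart from
a bounded number of points, they lie on boundedly many curves of bounded degree,
parametrized by curves of genus at most one on which the distance is a rational
function.
\end{abstract}

\section{Introduction}

A set $S\subset\R^d$ is a \emph{rational distance set}, or briefly a
\emph{rational set}, if $|s-t|\in\Q$ for all $s,t\in S$. Throughout, $d\ge2$.
There are two classical problems about such sets. Ulam asked in 1945 whether a
rational set can be dense in the plane, and Erd\H{o}s expected that every
infinite rational set has a very special shape. Schoenberg asked whether any
finitely many points can be moved by an arbitrarily small amount so as to form a
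rational set (see \cite{Bes}). For four points in the plane this is possible, by
a theorem of Mordell \cite{Mor}; see also Almering \cite{Alm}. A dense rational
set would allow every configuration to be approximated, so a negative answer to
Schoenberg is stronger than a negative answer to Ulam.

\medskip

Solymosi and de Zeeuw \cite{SZ} showed that an irreducible plane curve carrying
an infinite rational set is a line or a circle. Shaffaf \cite{Sha} and Tao
\cite{Tao} then answered Ulam's question under the following hypothesis.

\medskip

\noindent{\bf Bombieri--Lang Conjecture.} If $X$ is a positive-dimensional
variety of general type over a number field $k$, then $X(k)$ lies in a proper
closed subset of $X$.

\medskip

Pasten \cite{Pas} reached the same answer from the $abc$ conjecture. Ascher,
Braune and Turchet \cite{ABT} deduced from Bombieri--Lang a uniform bound for
planar rational sets in general position.

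In higher dimension there are more examples: Qiu \cite{Qiu} constructed, for
every $d$, an infinite rational set with no $d+1$ points on a hyperplane. His
sets lie on rational curves. In the other direction Desai \cite{Des} used
Bombieri--Lang to show that a rational set in $\R^d$ lies on a hypersurface. He
left open whether it must lie on finitely many curves \cite[Remark 7.3]{Des}.

A proof of the Bombieri--Lang conjecture was announced in December 2026
\cite{OAI}; see \cite[Theorem 2.1]{Des} for the statement. We have not examined
that proof, and we keep the conjecture as an explicit hypothesis. If the
announced theorem is correct, then all the theorems below are unconditional.

\medskip

The varieties of \cite{Sha,Tao,Des} are obtained by fixing some points and
letting one more point move. We let all the points move. Let
$Y_n\subset\PP^{\binom n2-1}$ be the variety with coordinates
$\ell_{ij}=\ell_{ji}$ $(1\le i<j\le n)$ defined by
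\begin{equation}\label{def}
\operatorname{rank}\,\bigl(\ell_{in}^2+\ell_{jn}^2-\ell_{ij}^2\bigr)_{1\le i,j<n}\le d ,
\end{equation}
where $\ell_{ii}=0$. The distances of a rational $n$-point set in $\R^d$ form a
point of $Y_n(\Q)$. The cone over $Y_n$ is known in rigidity theory as the
unsquared measurement variety \cite{GGTZ}. Our first result depends on no
conjecture.

\begin{thm}\label{kod}
The variety $Y_n$ is rationally connected if $2\le n<2d$, has Kodaira dimension
$0$ if $n=2d$, and is of general type if $n>2d$.
\end{thm}

It has the following consequence for Schoenberg's problem.

\begin{thm}\label{sch}
Assume the Bombieri--Lang conjecture. There is a nonzero polynomial on
$(\R^d)^{2d+1}$, depending only on $d$, that vanishes on every $(2d+1)$-tuple of
points with rational mutual distances. In particular, for $n>2d$ the rational
$n$-tuples are nowhere dense in $(\R^d)^n$.
\end{thm}

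For $d=2$ the number $2d+1=5$ is best possible, by Mordell's theorem. For every
$d$ it is the least $n$ such that $Y_n$ is of general type. We do not prove
density for all $n\le 2d$; see Remark \ref{ct}.

Our last theorem confirms the expectation of Erd\H{o}s in all dimensions, in a
uniform way. By Lemma \ref{coord} below, we may regard a rational set as a
subset of $\Q^d$ on which the squared distance is $q(x-y)$, for a positive
definite quadratic form $q$ over $\Q$.

\begin{thm}\label{str}
Assume the Bombieri--Lang conjecture. There is a constant $c=c(d)$ with the
following property. For every rational set $S\subset(\Q^d,q)$, finite or
infinite, there are at most $c$ smooth projective curves $C_i$ over $\Q$ of genus
$0$ or $1$, and nonconstant rational maps
$\gamma_i:C_i\dashrightarrow\mathbb{A}^d$ over $\Q$ whose coordinates have degree
at most $c$, such that
\begin{itemize}
\item[\rm(a)] all but at most $c$ points of $S$ lie in
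$\bigcup_i\gamma_i(C_i(\Q))$;
\item[\rm(b)] for all $i,j$, the function $q(\gamma_i(s)-\gamma_j(t))$ is a
square in $\Q(C_i\times C_j)$.
\end{itemize}
\end{thm}

Conversely, (b) implies that $\bigcup_i\gamma_i(C_i(\Q))$ is a rational set. So
algebraic identities on curves account for all large rational sets. In
particular Desai's question has a positive answer.

\begin{cor}\label{curve}
Assume the Bombieri--Lang conjecture. Every rational set in $\R^d$ lies on an
algebraic curve, possibly reducible, whose degree is bounded in terms of $d$
alone.
\end{cor}

Section 2 collects notation and the results that we quote. In Section 3 we first
construct a bicanonical form on $Y_{2d}$. This is the main difficulty, because
$Y_{2d}$ is very singular. We do not resolve the singularities explicitly.
Instead, for each valuation we split the $2d$ points into two halves in an
extremal way and multiply four estimates. Theorems \ref{kod} and \ref{sch}
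follow. The proof of Theorem \ref{str}, which is independent of these, comes
last.

\section{Preliminaries and Known Results}

The first lemma is well known; see for example \cite[Lemma 3.1]{Des}.

\begin{lemma}\label{coord}
Let $S\subset\R^d$ be a rational set. In suitable affine coordinates
$S\subset\Q^d$, and the squared distance is $q(x-y)$ for a positive definite form
$q$ over $\Q$.
\end{lemma}

{\bf Proof.} Put the origin in $S$. By polarization all inner products of points
of $S$ are rational. Choose in $S$ a basis of its span, and complete it by an
orthonormal basis of the orthogonal complement. The Gram matrix is rational, and
so are the coordinates of the points of $S$. $\blacksquare$

\medskip

\noindent{\bf Null vectors.} Over $\C$, condition (\ref{def}) says that
$\ell_{ij}^2=(p_i-p_j)\cdot(p_i-p_j)$ for some $p_1,\dots,p_n\in\C^d$. As $d\ge2$,
these polynomials in the $p_i$ are squarefree and pairwise coprime, hence
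independent modulo squares. Squaring the coordinates is a finite flat map, so
$Y_n$ is geometrically irreducible (compare \cite{GGTZ}).

We use the classical model of M\"obius geometry. Give $\C\times\C^d\times\C$ the
bilinear form
\[
\langle(a,p,b),(a',p',b')\rangle=ab'+a'b-2p\cdot p',
\]
and put $x_0=(0,0,1)$ and $x_i=(1,p_i,p_i\cdot p_i)$. These are null vectors, with
$\langle x_0,x_i\rangle=1$ and $\langle x_i,x_j\rangle=\ell_{ij}^2$. A general
$(n+1)$-tuple of null vectors has this form up to $O(d+2)$ and rescaling of the
vectors. For any tuple of null vectors we write
\[
g_{ij}=\langle x_i,x_j\rangle,\qquad G_J=(g_{ij})_{i,j\in J},\qquad
\delta_J=\det G_J .
\]
Every symmetric matrix of size at most $d+2$ is a Gram matrix in $\C^{d+2}$.
Hence for a general tuple $\delta_J\ne0$ whenever $2\le|J|\le d+2$.

\medskip

\noindent{\bf Norms of differential forms.} Let $K$ be the function field of a
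smooth complex variety, and let $v$ be the valuation of a prime divisor with local
equation $\pi$. Put $|f|=e^{-v(f)}$. Complete $\pi$ to local coordinates
$\pi,t_2,t_3,\dots$ at a general point of the divisor. The norm $\|\alpha\|$ of a
rational differential form is the largest absolute value of its coefficients with
respect to the wedge products of $\dd\pi/\pi,\dd t_2,\dd t_3,\dots$. Then
\[
\|\dd f\|\le|f|,\qquad \|\alpha\wedge\beta\|\le\|\alpha\|\,\|\beta\| .
\]
Ramification is tame, so the norm does not change when $|\cdot|$ is extended to a
finite extension of $K$. This is a special case of Temkin's K\"ahler seminorm
\cite{Tem}. Note that a form $\dlog f_1\wedge\dots\wedge\dlog f_k$ of top degree
in which all $f_i$ are units has no pole, and so has norm less than $1$.

\begin{lemma}\label{cancel}
If $\|\dlog f_1\wedge\dots\wedge\dlog f_k\|=1$, then for every Laurent polynomial
$P$ over $\C$, the value $|P(f_1,\dots,f_k)|$ is the largest of the absolute values
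of its terms.
\end{lemma}

{\bf Proof.} The hypothesis gives $\|\sum h_i\dlog f_i\|=\max|h_i|$. Take a
counterexample $P$ with the fewest terms. Its terms have equal absolute value.
After dividing by one of them we may assume that $P$ has a constant term and
$|P(f)|<1$. Then $\|\dd P(f)\|<1$, so $|(X_i\partial_iP)(f)|<1$ for all $i$. One
of the polynomials $X_i\partial_iP$ is nonzero, and it is a shorter
counterexample. $\blacksquare$

\medskip

We quote three results. Birational invariants always refer to smooth projective
models.

\begin{thm}[\cite{Zha,GHS}]\label{rc}
A Fano variety with canonical singularities is rationally connected. A variety
fibered over a rationally connected base with rationally connected general fiber
is rationally connected.
\end{thm}

\begin{thm}[\cite{Kol}]\label{kol}
Let $f:X\to B$ be a fibration of smooth complex projective varieties whose general
fiber $X_b$ is of general type. If $\kappa(B)\ge0$, then
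$\kappa(X)\ge\dim X_b+\operatorname{Var}f$, where $\operatorname{Var}f$ is the
number of birational moduli of the fibers.
\end{thm}

\begin{thm}[\cite{Abr}]\label{abr}
Let $X\to B$ be a smooth family of positive-dimensional varieties of general type
over an irreducible base. Then some fibered power $X^m_B$ dominates a
positive-dimensional variety of general type.
\end{thm}

\section{Proofs}

The heart of Theorem \ref{kod} is the following statement.

\begin{prop}\label{bican}
A smooth projective model of $Y_{2d}$ has a nonzero regular bicanonical form.
\end{prop}

{\bf Proof.} Let $x_0,\dots,x_{2d}$ be generic null vectors in $\C^{d+2}$, and let
$K=\C(\sqrt{g_{ij}}:0\le i<j\le2d)$. By Section 2, $K$ is the function field of
$Y_{2d}\times T$, where $T$ is a torus of dimension $2d+1$. Here
$\ell_{ij}=\sqrt{g_{ij}}/(\sqrt{g_{0i}}\sqrt{g_{0j}})$, and the coordinates on $T$
are $\ell_{12}$ and the $\sqrt{g_{0i}}$. The rescalings $x_i\mapsto t_i^2x_i$ act
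trivially on $Y_{2d}$ and transitively on $T$. We pass to finite extensions of $K$
when necessary.

\medskip

\emph{Step 1: the form.} The null cone carries the residue form
$\dd^{d+2}x/\dd\langle x,x\rangle$, which is homogeneous of degree $d$. Take the
product of these forms over $x_0,\dots,x_{2d}$ and divide by an invariant volume
form of $SO(d+2)$, which acts generically freely. We get a top form $\Omega$ on
the quotient.

The function field of the quotient is $\C(g_{ij})(\sqrt\Delta)$, where $\Delta$ is
any $\delta_J$ with $|J|=d+2$. All such $\delta_J$ agree modulo squares, since the
Gram matrix has rank $d+2$. A reflection multiplies $\Omega$ by $\pm1$. Therefore
\[
\eta=\Omega\Big/\prod_{i<j}\sqrt{g_{ij}}
\]
is defined over $K(\sqrt\Delta)$, and $\eta^{\otimes2}$ is defined over $K$. The
denominator also has degree $d$ in each $x_i$, so $\eta^{\otimes 2}$ is invariant
under rescaling. Hence it is the product of a nonzero rational bicanonical form
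$\omega$ on $Y_{2d}$ with the square of the invariant volume form of $T$.

Let $E$ be a prime divisor on a smooth projective model of $Y_{2d}$, and let $v$ be
the valuation of $E\times T$. Then
$\|\eta\|^2=|\pi|^{2+\operatorname{ord}_E\omega}$. So we have to prove
\begin{equation}\label{goal}
\|\eta\|\le|\pi| .
\end{equation}
Observe that all $v(g_{ij})$ are even, and that $v(g_{0i})=v(g_{12})=0$.

\medskip

\emph{Step 2: coordinates.} Let $\{1,\dots,2d\}=A\sqcup A'$ with $|A|=|A'|=d$.
Choose null vectors $e,f$ orthogonal to all $x_i$ $(i\in A)$, with
$\langle e,f\rangle=1$. For $j\in A'\cup\{0\}$ write
\[
x_j=\sum_{i\in A}m_{ij}x_i+y_je+z_jf ,
\]
and put $m_j=(m_{ij})_{i\in A}$ and $g_j=(g_{ij})_{i\in A}=G_Am_j$. For $j\in A'$ put
\[
P_j=y_jz_0+y_0z_j,\qquad R_j=y_jz_0-y_0z_j,\qquad
\vartheta_j=\frac{y_jz_0}{y_0z_j}=\frac{P_j+R_j}{P_j-R_j}.
\]
Computing Gram determinants gives
\begin{equation}\label{yz}
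2y_jz_j=\frac{\delta_{A\cup\{j\}}}{\delta_A},\qquad
P_j=g_{0j}-m_j^{T}G_Am_0,\qquad
R_j^2=-\frac{\delta_{A\cup\{0,j\}}}{\delta_A},
\end{equation}
the first formula being valid for $j=0$ too. We claim that, up to a nonzero
constant,
\begin{equation}\label{Om}
\Omega=\delta_A^{(d+2)/2}\bigwedge_{\substack{i,k\in A\\ i<k}}\dd g_{ik}
\ \wedge\bigwedge_{j\in A'}\dlog\vartheta_j\ \wedge
\bigwedge_{j\in A'\cup\{0\}}\dd^dm_j .
\end{equation}

Indeed, on $d$-tuples of arbitrary vectors in $\C^{d+2}$, the standard volume form
is a constant times $\delta_A^{1/2}\bigwedge_{i\le k}\dd g_{ik}$ times the invariant
form of the orbit $SO(d+2)/SO(2)$. This is Wishart's formula. It holds because
$GL_d\times SO(d+2)$ has a dense orbit and both sides transform by $\det^{d+2}$.
Passing to the null cones deletes the $\dd g_{ii}$.

Each of the other $d+1$ vectors has volume form
$\delta_A^{1/2}\dd^dm_j\wedge\dd y_j\wedge\dd z_j$, up to a constant, and
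$\langle x_j,x_j\rangle=m_j^TG_Am_j+2y_jz_j$. So its residue form is
$\delta_A^{1/2}\dd^dm_j\wedge\dlog y_j$. The remaining group $SO(2)$ acts by
$(y_j,z_j)\mapsto(ty_j,z_j/t)$, and dividing by $\dlog t$ leaves the forms
$\dlog(y_j/y_0)$. Finally, $\dlog\vartheta_j\equiv2\dlog(y_j/y_0)$ modulo the other
differentials in (\ref{Om}). This proves the claim.

Put
\[
\beta_A=\bigwedge_{\substack{i,k\in A\\ i<k}}\dlog g_{ik}\wedge
\bigwedge_{j\in A'}\dlog\vartheta_j,\qquad
\tau_A=\beta_A\wedge\bigwedge_{\substack{i\in A\\ j\in A'\cup\{0\}}}\dlog g_{ij},
\]
so that $\|\tau_A\|\le\|\beta_A\|\le1$. Write $[I,J]$ for the product of the
$|g_{ij}|$ over the unordered pairs $\{i,j\}$ with $i\in I$, $j\in J$, $i\neq j$. We
have $\dd^dg_j\equiv\delta_A\,\dd^dm_j$ modulo the differentials of $G_A$. Making
this substitution in (\ref{Om}) for all $j$ gives
\begin{equation}\label{one}
\|\Omega\|=\|\tau_A\|\;|\delta_A|^{-d/2}\,[A,A]\,[A,0]\,[A,A'] .
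\end{equation}

\medskip

\emph{Step 3: a second estimate.} Write $A-i+j$ for
$(A\setminus\{i\})\cup\{j\}$. Let $j\in A'$, and let $\alpha$ be a form with
$\alpha\wedge\dd g_{ik}=0$ for all $i,k\in A$. We show that
\begin{equation}\label{col}
\|\alpha\wedge\dd^dm_j\|\le\|\alpha\|\prod_{i\in A}
\left|\frac{\delta_{A-i+j}}{\delta_A}\right|^{1/2}.
\end{equation}

Number $A$ as $1,\dots,d$ and abbreviate $m=m_j=(\mu_1,\dots,\mu_d)$. Put
$s=m^TG_Am$ and $c_i=\delta_{A\setminus\{i\}}/\delta_A$. As $x_j$ is null, its
component $w=y_je+z_jf$ satisfies $\langle w,w\rangle=-s$. Hence
\[
Q_i:=\delta_{A-i+j}/\delta_A=\mu_i^2-c_is .
\]
Call $i$ \emph{large} if $|\mu_i|^2>|Q_i|$; in that case $|c_is|=|\mu_i|^2$. If no
index is large, then (\ref{col}) follows from $\|\dd\mu_i\|\le|\mu_i|$. Otherwise we
may suppose that $L=|\mu_1|^2/|Q_1|>1$ is the greatest of the ratios
$|\mu_i|^2/|Q_i|$. We bound $\|\alpha\wedge\dd^dm\|$ in two ways.

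The diagonal of $G_A$ is zero. So there are $a\ne b$ with
$|g_{ab}\mu_a\mu_b|\ge|s|$, and we may take $a\ne1$. The function
$h=\sum_kg_{ak}\mu_k=g_{aj}$ is nonzero and does not involve $\mu_a$. Thus
$\partial(Q_1,h)/\partial(\mu_a,\mu_b)=-2c_1g_{ab}h$. Replacing $\mu_a,\mu_b$ by
$Q_1,h$, we find
\[
\|\alpha\wedge\dd^dm\|\le\|\alpha\|\,\frac{|Q_1|}{|c_1g_{ab}|}
\prod_{i\ne a,b}|\mu_i|\le\|\alpha\|\,L^{-1}\prod_i|\mu_i| .
\]

For the second bound, replace $\mu_i$, for each large $i\ne1$, by
\[
\mu_i^2-\frac{c_i}{c_1}\mu_1^2=Q_i-\frac{c_i}{c_1}Q_1 .
\]
This function has absolute value at most $\max(|Q_i|,|\mu_i|^2/L)=|Q_i|$. Its
differential is $2\mu_i\,\dd\mu_i$ modulo $\dd\mu_1$ and the differentials of $G_A$.
So a large index $i\ne1$ contributes a factor at most $|Q_i|/|\mu_i|$. An index that
is not large contributes at most $|\mu_i|\le|Q_i|/|\mu_i|$. The index $1$
contributes at most $|\mu_1|=L|Q_1|/|\mu_1|$. Therefore
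\[
\|\alpha\wedge\dd^dm\|\le\|\alpha\|\,L\prod_i\frac{|Q_i|}{|\mu_i|}.
\]
The product of the two bounds is the square of (\ref{col}).

Now substitute $\dd^dg_0$ for $\delta_A\dd^dm_0$ in (\ref{Om}), and apply
(\ref{col}) to each $j\in A'$ in turn. We obtain
\begin{equation}\label{two}
\|\Omega\|\le\|\beta_A\|\;|\delta_A|^{d/2}\,[A,A]\,[A,0]
\prod_{i\in A,\,j\in A'}\left|\frac{\delta_{A-i+j}}{\delta_A}\right|^{1/2}.
\end{equation}

\medskip

\emph{Step 4: an extremal partition.} Multiply (\ref{one}) and (\ref{two}) for $A$
by (\ref{one}) and (\ref{two}) for $A'$. Each $|g_{ij}|$ occurs exactly twice, so
\begin{equation}\label{four}
\|\eta\|^4\le\|\tau_A\|\,\|\tau_{A'}\|\,\|\beta_A\|\,\|\beta_{A'}\|
\prod_{i\in A,\,j\in A'}
\left|\frac{\delta_{A-i+j}\,\delta_{A'-j+i}}{\delta_A\,\delta_{A'}}\right|^{1/2}.
\end{equation}
Call the partition \emph{extremal} if it maximizes $|\delta_A\delta_{A'}|$. For an
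extremal partition every factor on the right is at most $1$. Hence
\begin{equation}\label{ext}
\|\eta\|^2\le\|\beta_A\|\,\|\beta_{A'}\|\le1 .
\end{equation}

\medskip

\emph{Step 5: $\|\eta\|<1$.} Suppose that $\|\eta\|=1$. Then for an extremal
partition all the factors in (\ref{four}) equal $1$. In particular, exchanging an
element of $A$ with an element of $A'$ gives another extremal partition. So all
partitions are extremal, and $\|\tau_A\|=1$ for all $A$.

Multiplying (\ref{one}) for $A$ and for $A'$, we see that $[A,A']$ does not depend
on the partition. Write $v_{ij}=v(g_{ij})$. Let $i,j,k,l\ge1$ be distinct, and let
$I$ consist of $d-2$ further indices from $\{1,\dots,2d\}$. Comparing the four
choices $A=I\cup\{i,k\}$, $I\cup\{j,l\}$, $I\cup\{i,l\}$, $I\cup\{j,k\}$ gives
\[
v_{ik}+v_{jl}=v_{il}+v_{jk}.
\]
Thus $\lambda_i=\frac12(v_{ij}+v_{ik}-v_{jk})$ does not depend on $j,k$, and
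$v_{ij}=\lambda_i+\lambda_j$ for $i,j\ge1$. By Lemma \ref{cancel},
$v(\delta_A)=2\sum_{i\in A}\lambda_i$. Since $v_{0i}=0$, formula (\ref{one}) becomes
\[
-\log\|\Omega\|=d\sum_{i=1}^{2d}\lambda_i-\sum_{i\in A}\lambda_i .
\]
This holds for all $A$, so the $\lambda_i$ are equal. As $v_{12}=0$, they vanish.

So all $g_{ij}$ are units. By Lemma \ref{cancel}, so are $\delta_A$ and the
$\delta_{A\cup\{j\}}$. By (\ref{yz}), the elements $y_jz_0$ and $y_0z_j$ have an
integral sum and a unit product. Hence they are units, and so is $\vartheta_j$. Then
the top form $\tau_A$ is a wedge product of logarithmic differentials of units. This
contradicts $\|\tau_A\|=1$.

\medskip

\emph{Step 6: proof of} (\ref{goal}). If $v(\Delta)$ is even, then
$K(\sqrt\Delta)/K$ is unramified at $v$. So $\|\eta\|$ is an integral power of
$|\pi|$, and Step 5 suffices.

Let $v(\Delta)$ be odd. By (\ref{ext}) it is enough to show that
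$\|\beta_A\|\le|\pi|$ for every $A$. Suppose first that $v(\delta_A)$ is odd. All the
terms of the determinant $\delta_A$ have even valuation, so they must cancel. By
Lemma \ref{cancel}, the wedge product of the $\dlog g_{ik}$ $(i<k$ in $A)$ has norm
less than $1$. It is defined over $K$, so its norm is at most $|\pi|$.

Suppose next that $v(\delta_A)$ is even. By (\ref{yz}) we have $P_j\in K$ and
$v(R_j)\in\frac12+\mathbb{Z}$. Hence
$\vartheta_j=\pm(1+\varepsilon)/(1-\varepsilon)$, where $\varepsilon$ is $R_j/P_j$ or
$P_j/R_j$ and $|\varepsilon|\le|\pi|^{1/2}$. So
$\|\dlog\vartheta_j\|\le|\pi|^{1/2}$ for each $j\in A'$, and
$\|\beta_A\|\le|\pi|^{d/2}\le|\pi|$. $\blacksquare$

\bigskip

{\bf Proof of Theorem \ref{kod}.} For $n\le d+1$ condition (\ref{def}) is empty and
$Y_n$ is a projective space. Let $n\ge d+2$, and consider the map
$Y_n\dashrightarrow Y_{n-1}$ that forgets the last point. A general point of
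$Y_{n-1}$ gives null vectors $x_0,\dots,x_{n-1}$ spanning $\C^{d+2}$. The fiber over
it is birational to
\[
X=\{(t_0:\dots:t_{n-1}):\ t_i^2=\langle x,x_i\rangle
\text{ for all $i$, for some null vector }x\}.
\]
This is the cover of the null quadric $Q\subset\PP^{d+1}$ studied by Desai
\cite[Theorem 1.4]{Des}; we recall its properties. It is a complete intersection of
$n-d-2$ quadrics and one quartic in $\PP^{n-1}$, so
\[
K_X=\mathcal{O}_X(n-2d).
\]
It is branched along the hyperplane sections $H_i=Q\cap x_i^\perp$.

Let $x\in Q$ and $J=\{i:x\in H_i\}$. Then $|J|\le d+1$, since any $d+2$ of the $x_i$
form a basis. If the $H_i$ $(i\in J)$ are not smooth and transverse at $x$, then
$\sum_{i\in J}a_ix_i\in\C x$ for some $a\ne0$, and so $G_Ja=0$. This forces $J=\{i\}$
and $x=x_i$ in $Q$, the vertex of the cone $H_i$. Above this point $X$ has ordinary
double points. So $X$ has canonical singularities.

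If $n<2d$, then $X$ is Fano. By Theorem \ref{rc} and induction, $Y_n$ is rationally
connected.

If $n=2d$, then $\kappa(Y_n)\ge0$ by Proposition \ref{bican}, and $\kappa(X)=0$. So
the ratio of two pluricanonical forms of the same weight on $Y_n$ is constant on the
general fiber. In other words, it does not depend on $p_n$. By symmetry it depends on
none of the $p_i$. Hence $\kappa(Y_n)=0$.

If $n>2d$, then $X$ is a canonical model of general type. So birational fibers are
isomorphic, and $\operatorname{Aut}X$ is finite. The variety $X$, together with the
labelled involutions $t_i\mapsto-t_i$, determines the quotient $Q$, the divisors
$H_i$ and their vertices $x_i$. Thus it determines $p_1,\dots,p_{n-1}$ up to
similarity. There are only finitely many choices of involutions. Hence each
birational class occurs only finitely often among the general fibers, and the
variation equals $\dim Y_{n-1}$. By induction $\kappa(Y_{n-1})\ge0$, and Theorem
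\ref{kol} gives $\kappa(Y_n)=\dim Y_n$. $\blacksquare$

\bigskip

{\bf Proof of Theorem \ref{sch}.} By Theorem \ref{kod} and the conjecture,
$Y_{2d+1}(\Q)$ is not Zariski dense. Squaring the coordinates is a finite map. So
some homogeneous polynomial in the $\ell_{ij}^2$ vanishes on $Y_{2d+1}(\Q)$ but not on
$Y_{2d+1}$. Substituting $\ell_{ij}^2=(p_i-p_j)\cdot(p_i-p_j)$ gives the required
nonzero polynomial. Its real zero set is closed and has empty interior.
$\blacksquare$

\begin{rem}\label{ct}\rm
Colliot-Th\'el\`ene \cite{CT} conjectured that the rational points of a smooth
projective rationally connected variety are dense in its Brauer--Manin set. By
Theorem \ref{kod}, this would imply that rational $n$-tuples are dense in
$(\R^d)^n$ for all $n<2d$. The case $n\le d+1$ is trivial. For larger $n$, the
configurations of distinct points spanning $\R^d$ give a connected set of smooth real
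points of $Y_n$. This set contains a rational point by \cite{Qiu}, and Brauer classes
are constant on it. So the two conjectures together decide Schoenberg's problem for
all $n\ne2d$.
\end{rem}

{\bf Question.} Are the rational $2d$-tuples dense in $(\R^d)^{2d}$ when $d\ge3$?

\bigskip

We turn to Theorem \ref{str}. Its geometric input concerns an arbitrary subvariety,
however singular.

\begin{prop}\label{sub}
Let $V\subset\C^d$ be an irreducible variety of dimension $k\ge2$, and let $q$ be a
quadratic form that is nondegenerate on the general tangent space of $V$. Suppose
that both are defined over a countable field $F_0$. Let $a_1,a_2,\ldots\in V$ be
independent generic points over $F_0$. Then for large $M$ the field
\[
\C(V)\bigl(\sqrt{q(x-a_1)},\dots,\sqrt{q(x-a_M)}\,\bigr)
\]
is the function field of a variety of general type.
\end{prop}

{\bf Proof.} All choices not involving the $a_i$ are made over $\overline{F_0}$. Let
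$Z$ and $W$ be smooth projective models of $V$, and view $D(x,y)=q(x-y)$ as a
rational function on $Z\times W$. Let $E$ be the sum of the prime divisors that
dominate both factors and along which $D$ has odd order. Denote its fibers by
$E_x\subset W$ and $E^a\subset Z$. By blowing up $Z$ we may make $x\mapsto E_x$ a
morphism to the Hilbert scheme of $W$. Then $E_x\ne W$ for every $x\in Z$.

This has two consequences. First, the common numerical class $\xi$ of the divisors
$E^a$ is nef, because any given point is avoided by some $E^a$. Second, no $k+1$ of
the divisors $E_i=E^{a_i}$ have a common point. Indeed, the tuples
$(x,y_0,\dots,y_k)$ with all $y_i\in E_x$ form a set of dimension at most
$k+(k+1)(k-1)<\dim W^{k+1}$.

\medskip

We show that $\xi$ is big. Near a general point $(x,x)$ of the diagonal, the Morse
lemma with parameters gives $D=u_1^2+\dots+u_k^2$, where the diagonal is $u=0$. As
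$k\ge2$, this equation is reduced, and each of its branches contains the diagonal. So
it defines $E$ near $(x,x)$. Hence, for $x$ in a dense open set $U\subset Z$, the
divisor $E_x$ is reduced and has an isolated singularity at $x$. A divisor has only
finitely many isolated singularities, so $x\mapsto E_x$ is finite-to-one on $U$.

Let $\Sigma\subset Z$ be an irreducible subvariety of positive dimension that meets
$U$. There are $x,x'\in\Sigma\cap U$ with $E_x\not\subset E_{x'}$. For
$a\in E_x\setminus E_{x'}$, the divisor $E^a$ does not contain $\Sigma$, and
$E^a\cap\Sigma$ has a component through $x\in U$. Since $\xi$ is nef, induction on the
dimension gives $\xi^{\dim\Sigma}\cdot\Sigma>0$. In particular $\xi^k>0$, so $\xi$ is
big.

\medskip

It remains to control the singularities of the cover independently of $M$. Let
$\mathcal V$ be a resolution of the double cover of $Z\times W$ given by $\sqrt D$.
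Choose an effective divisor $B\subset Z$ such that $\mathcal V\to Z$ is smooth over
$Z^\circ=Z\setminus B$. The fiber $V_i$ of $\mathcal V$ over $a_i\in W$ is smooth. The
ramification divisor $R_i$ of $V_i\to Z$ contains every component of the preimage of
$E_i$, since such a component is either exceptional or ramified. So there is an
integer $r>0$ such that $rR_i$ is at least the pullback of $E_i$.

Let $I$ be a set of $k$ indices. The fiber product of the $V_i$ $(i\in I)$ over
$Z^\circ$ is smooth of dimension $k$, because it is a generic fiber over $W^k$ of the
smooth $k$-th fibered power of $\mathcal V$ over $Z^\circ$. By adjunction its
ramification divisor is the sum of the pullbacks of the $R_i$. Let $\pi_I:X_I\to Z$ be
a smooth projective completion of its component dominating $Z$, with ramification
divisor $R_I$. Then for some integer $b$,
\[
rR_I+b\,\pi_I^*B\ \ge\ \sum_{i\in I}\pi_I^*E_i .
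\]
The tuples $(a_i)_{i\in I}$ are all conjugate over $\overline{F_0}$. So the same $r$
and $b$ serve for every $I$.

Let $M\ge k$, and let $\pi:X\to Z$ be a smooth projective model of the field in the
statement that maps to all $X_I$ with $I\subset\{1,\dots,M\}$. Its ramification
divisor is at least the pullback of each $R_I$. The image of a prime divisor of $X$
lies in at most $k$ of the $E_i$. Choosing $I$ accordingly for each prime divisor, we
see that
\[
rK_X-\pi^*\Bigl(rK_Z-bB+\sum_{i=1}^ME_i\Bigr)
\]
is effective. The class in parentheses is $rK_Z-bB+M\xi$, which is big for large $M$.
$\blacksquare$

\bigskip

To obtain uniform bounds we work over an ultrapower $F$ of $\Q$, taken with respect to
a nonprincipal ultrafilter on $\mathbb{N}$. It is an ordered field. We use two standard
facts.
\begin{itemize}
\item[(i)] If an ultraproduct of sets is Zariski dense in an irreducible variety over
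$F$, then it contains a point that is generic over any given countable field of
definition. This is countable saturation.
\item[(ii)] If the function field of a variety $U$ over $\Q$ embeds in $F$, then
$U(\Q)$ is Zariski dense. This follows from {\L}o\'s's theorem.
\end{itemize}
The next lemma is a form of the uniformity argument of Caporaso, Harris and Mazur
\cite{CHM} and of Abramovich and Voloch \cite{AV}.

\begin{lemma}\label{ultra}
Assume the Bombieri--Lang conjecture. If $X$ is a geometrically integral variety of
general type and of positive dimension over $F$, then $X(F)$ is not Zariski dense.
\end{lemma}

{\bf Proof.} We may take $X$ smooth and projective. It comes from a smooth family
$\mathcal X\to B$ of varieties of general type over $\Q$, with $\Q(B)\subset F$.
Suppose that $X(F)$ is dense. By (i) it contains, for every $m$, a set of $m$
independent generic points over $\Q(B)$. So $\Q(\mathcal X^m_B)$ embeds in $F$, and
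$\mathcal X^m_B(\Q)$ is dense by (ii). By Theorem \ref{abr}, for some $m$ the variety
$\mathcal X^m_B$ dominates a positive-dimensional variety of general type. By
specialization this happens over a number field, contrary to the conjecture.
$\blacksquare$

\bigskip

{\bf Proof of Theorem \ref{str}.} Suppose that for each $\nu\in\mathbb{N}$ there is a
rational set $(S_\nu,q_\nu)$ for which the conclusion fails with $c=\nu$. Let $(S,q)$ be
the ultraproduct. Then $S\subset F^d$, the form $q$ is positive definite over $F$, and
$D(x,y)=q(x-y)$ is a square in $F$ for all $x,y\in S$.

Let $V$ be a positive-dimensional irreducible component of the Zariski closure of $S$
over $F$. Then $S\cap V$ is dense in $V$, so $V$ is geometrically integral. For a finite
set $J\subset S$, let $V_J$ be a variety with function field
\[
F(V)\bigl(\sqrt{D(x,a)}:a\in J\bigr).
\]
Choose a maximal family of the functions $D(x,a)$ that is independent modulo squares.
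Over a dense open subset of $V$, the variety $V_J$ is given by the corresponding
equations $t_a^2=D(x,a)$. Every point of $S$ in this subset lifts to $V_J(F)$. So
$V_J(F)$ is dense, and $V_J$ is geometrically integral. By Lemma \ref{ultra}, it is not
of general type.

The form $q$ is positive definite, hence nondegenerate, on the tangent space of $V$ at a
smooth $F$-point. Suppose that $\dim V\ge2$. By (i) we can choose
$a_1,a_2,\ldots\in S\cap V$ that are independent and generic over a countable field of
definition. Embed the countable field that they generate in $\C$. Proposition \ref{sub}
then gives a $V_J$ of general type, a contradiction. So the closure of $S$ consists of
finitely many points and curves.

\medskip

Let $V$ be one of these curves. Each $V_J$ has genus at most $1$, and an elementary
abelian $2$-group acting faithfully on such a curve has order at most $8$. So the
functions $D(x,a)$, for $a\in S$, generate a finite subgroup of $F(V)^*/F(V)^{*2}$.
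Adjoining all their square roots gives a curve $C_V$ of genus at most $1$. All but
finitely many points of $S\cap V$ lift to $C_V(F)$.

Let $W$ be another of these curves, possibly equal to $V$. Choose finitely many points of
$S\cap W$ that represent all the square classes in $F(V)$ of the functions $D(x,a)$ with
$a\in S\cap W$. Choose a smooth point $x_*\in S\cap V$ different from them. Let $F_0$ be a
countable field over which $q,V,W$ and these points are defined. By (i) there is a point
$a\in S\cap W$ that is generic over $F_0$. Let $a_*$ be the representative of its class.

The function $D(x,a)D(x,a_*)$ is a square in $F(V)$. Hence it is a constant times a square
in $F_0(a)(V)$. Evaluating at $x_*$ shows that the constant is $D(x_*,a)D(x_*,a_*)$, up to
a square. As $a$ is generic, this means that
\[
D(x,y)\,D(x,a_*)\,D(x_*,y)\,D(x_*,a_*)
\]
is a square in $F_0(V\times W)$. The last three factors are squares in $F(C_V)$, $F(C_W)$
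and $F$ respectively. Therefore $D(x,y)$ is a square in $F(C_V\times C_W)$.

We have proved (a) and (b) for $S$ over $F$, with finitely many curves and finitely many
exceptional points. The curves, the maps and the square roots in (b) are given by finitely
many polynomials. The existence of such data, with the number and the degrees of these
polynomials fixed, is a first-order property of $(S,q)$. By {\L}o\'s's theorem, (a) and (b)
hold with one constant $c$ for infinitely many $(S_\nu,q_\nu)$. For $\nu\ge c$ this
contradicts the choice of $S_\nu$. $\blacksquare$

\bigskip

{\bf Proof of Corollary \ref{curve}.} Take the closures of the images of the $\gamma_i$,
and add one line through each of the at most $c$ remaining points. The number and the degrees
of these curves are bounded in terms of $d$. $\blacksquare$

\medskip

The proof gives no value for $c(d)$. Nor does it decide whether there are eight points in
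the plane with rational distances, no three on a line and no four on a circle.

\end{document}
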